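\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{thm}\textbf{\thethm.} }
\newcommand{\rmk}{\par\medskip\noindent\refstepcounter{thm}\textbf{Remark \thethm.} }
\newcommand{\exm}{\par\medskip\noindent\refstepcounter{thm}\textbf{Example \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf 0}
\newcommand{\la}{\lambda}
\newcommand{\Bla}{\boldsymbol\lambda}
\newcommand{\Bz}{\boldsymbol\zeta}
\newcommand{\Bb}{\boldsymbol\beta}
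\newcommand{\DD}{\Delta_{\Bz}(\Bla)}
\newcommand{\wU}{\widetilde U}
\newcommand{\SStd}{\operatorname{SStd}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\fSing}{\operatorname{f-Sing}}
\newcommand{\ev}{\mathbf{ev}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\title[Representations of shifted quantum affine algebras]
{A short proof of the tableau description of some representations of shifted quantum affine algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kodera and Wada used semi-standard tableaux to describe the tensor product of separated evaluation modules of $U_q(L\mathfrak{sl}_m)$ with a one-dimensional module of a shifted quantum affine algebra. We give a short proof of their description, in which neither the quadratic relations nor the Serre relations are checked. The same argument determines all submodules of the tensor product and the $q$-characters of all its composition factors.
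\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
Finkelberg and Tsymbaliuk \cite{FT19} attached to each shift $\bb\in\ZZ^{m-1}$ a variant $U_{q,[\bb]}$ of the quantum loop algebra $U_q=U_q(L\mathfrak{sl}_m)$. Its finite dimensional simple modules were classified by Hernandez \cite{Her23}. They exist only for dominant $\bb$, and each of them is a subquotient of the tensor product of a one-dimensional module $L_{\Bb}$ and a simple $U_q$-module. It is therefore natural to ask how such a tensor product decomposes.

\para
Kodera and Wada \cite{KW26} treated the case where the $U_q$-module is a tensor product of evaluation modules
\[
V=V(\la^{(1)})^{\ev_{\zeta_1}}\otimes\dots\otimes V(\la^{(r)})^{\ev_{\zeta_r}}
\]
whose parameters satisfy the separation condition \eqref{sep}. Their main results are as follows.
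\begin{itemize}
\item Explicit product formulas define a $U_q$-module $\DD$ with a basis indexed by semi-standard tableaux. It is simple, its $\ell$-weights are multiplicity-free, and it is isomorphic to $V$ (\cite[Proposition 5.4, Theorem 5.7]{KW26}).
\item The singular and $f$-singular vectors of $L_{\Bb}\otimes\DD$ and $\DD\otimes L_{\Bb}$ are given by divisibility conditions on tableaux. Each of these two modules has a unique simple submodule, with an explicit basis, Drinfeld polynomials and $q$-character (\cite[Theorems 6.3 and 6.5]{KW26}).
\end{itemize}
In this paper we reprove these statements, under the same hypotheses, as Theorems \ref{Thm D}, \ref{Thm LD} and \ref{Thm DL}. We do not revisit their applications to cyclotomic $q$-Schur algebras.

\para
The long part of the original proof is the verification of the defining relations (U1)--(U8) on $\DD$ in \cite[\S7]{KW26}. Most of it concerns the quadratic and Serre relations, which split into many cases according to the relative position of two or three nodes. Our proof is shorter for three reasons.
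\begin{itemize}
\item We check only the relations involving the Cartan currents. These already suffice for highest weight theory, so they force $\DD\cong V$ (Lemma \ref{Lem compare}). The quadratic and Serre relations then hold on $\DD$ because they hold on $V$.
\item Semi-standard tableaux are closed under entrywise maximum and minimum. For this reason the off-diagonal part of the commutator relation has no boundary cases (\S\ref{sec proof}).
\item The one-dimensional module defines a map $W$ from tableaux to finite sets which takes maximum and minimum to union and intersection. The structure of both tensor products is read off from $W$, whose fibres are their composition factors (Proposition \ref{Prop W}).
\end{itemize}
No result of \cite{KW26} is used. We quote two standard facts, both also needed there: the triangularity of the coproduct (\ref{coproduct}), and the dimension and highest $\ell$-weight of a single evaluation module (\ref{evaluation}). Neither the $q$-character of an evaluation module nor the simplicity of $V$ is assumed.

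\para
We comment on earlier work. The matrix coefficients are those of \cite{KW26}, and our treatment of (U4), (U5) and the diagonal part of (U6) is a condensed form of the one given there. Related Gelfand--Zetlin formulas go back to \cite{Mol94,NT94,NT98}, and the $q$-characters of evaluation modules to \cite{FM02}; see also \cite{MY12}. Modules with multiplicity-free $\ell$-weights over quantum toroidal algebras have recently been constructed by specializing generic formulas \cite{BMRT26}, and both inside tensor products of Fock and vector modules and by explicit matrix coefficients \cite{FrM26}.

Lemma \ref{Lem compare} is the usual uniqueness of a simple highest weight module, applied to an algebra with fewer relations. This device is familiar from Kac--Moody theory \cite[Chapter 1]{Kac90}, and quantum loop algebras are built in a similar spirit in \cite{Neg25}. It is also known that the Serre relations are automatic on integrable modules \cite[Appendix B]{KMPY96}, \cite{GTL16}. The pairing of entries in Lemma \ref{Lem factor} is due to Bender and Knuth \cite{BK72}. Tensor products with one-dimensional modules are studied in general in \cite{HZ24,Zha24}, and the idea that zeros of an $\ell$-weight truncate a module appears in \cite{GLY21,Neg25,FrM26}.

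%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shifted quantum affine algebras}

We fix $m\geq2$ and $q\in\CC^\times$, not a root of unity. Let $(a_{ij})$ be the Cartan matrix of type $A_{m-1}$, and put $\delta(z)=\sum_{t\in\ZZ}z^t$. We keep the conventions of \cite{KW26}, including the labels of the relations.

\begin{definition}[\cite{FT19}]
For $\bb=(b_i)\in(\ZZ_{\geq0})^{m-1}$, the algebra $U_{q,[\bb]}$ is generated by the coefficients of the series
\[
e_i(z)=\sum_{t\in\ZZ}e_{i,t}z^t,\quad f_i(z)=\sum_{t\in\ZZ}f_{i,t}z^t,\quad
\psi_i^+(z)=\sum_{t\geq-b_i}\psi^+_{i,t}z^t,\quad \psi_i^-(z)=\sum_{t\leq0}\psi^-_{i,t}z^t
\]
for $1\leq i\leq m-1$, and by inverses of $\psi^+_{i,-b_i}$ and $\psi^-_{i,0}$. The relations are
\begin{align*}
\tag{U1}&\text{the elements $\psi^\pm_{i,t}$ commute with one another},\\
\tag{U4}&(w-q^{a_{ij}}z)\,\psi_i^\pm(z)e_j(w)=(q^{a_{ij}}w-z)\,e_j(w)\psi_i^\pm(z),\\
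\tag{U5}&(q^{a_{ij}}w-z)\,\psi_i^\pm(z)f_j(w)=(w-q^{a_{ij}}z)\,f_j(w)\psi_i^\pm(z),\\
\tag{U6}&[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\,\delta(w/z)\big(\psi_i^+(z)-\psi_i^-(z)\big),
\end{align*}
together with Drinfeld's quadratic relations {\rm(U2), (U3)} and Serre relations {\rm(U7), (U8)} among the $e_i(z)$ and among the $f_i(z)$.
\end{definition}

The form of the last four relations will play no role. We write $\wU_{q,[\bb]}$ for the algebra with the same generators and only the relations (U1), (U4), (U5), (U6). The quantum loop algebra $U_q$ is the quotient of $U_{q,[\bz]}$ by $\psi^+_{i,0}\psi^-_{i,0}=1$.

\para\label{basic}
A vector in a $\wU_{q,[\bb]}$-module is \emph{singular} (resp.\ \emph{$f$-singular}) if all $e_{i,t}$ (resp.\ all $f_{i,t}$) kill it. It has \emph{$\ell$-weight} $(\gamma_i(z))_i$, a tuple of rational functions, if $\psi_i^+(z)$ and $\psi_i^-(z)$ multiply it by the expansions of $\gamma_i(z)$ at $0$ and $\infty$. We need two consequences of (U4) and (U5).

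(a) Divide these relations by either linear factor and expand in $z^{\pm1}$. We find that $\psi^\pm_{i,s}f_{j,t}$ is a finite linear combination of products $f_{j,t'}\psi^\pm_{i,s'}$, and conversely, and likewise for $e_{j,t}$. In particular, the spaces of singular and of $f$-singular vectors are stable under all $\psi^\pm_{i,s}$.

(b) We have $\psi^-_{i,0}f_{j,t}=q^{a_{ij}}f_{j,t}\psi^-_{i,0}$ and $\psi^-_{i,0}e_{j,t}=q^{-a_{ij}}e_{j,t}\psi^-_{i,0}$. We call a joint eigenvalue of the $\psi^-_{i,0}$ a \emph{weight}, and say that $f_{j,t}$ lowers it and $e_{j,t}$ raises it by $\alpha_j$. Since $(a_{ij})$ is invertible and $q$ is not a root of unity, a weight changes when it is lowered or raised by a non-empty sum of the $\alpha_j$.

\begin{lem}\label{Lem compare}
Let $M$ and $V$ be finite dimensional $\wU_{q,[\bb]}$-modules containing non-zero singular vectors $v\in M$ and $v'\in V$ of the same $\ell$-weight. If $M$ is simple and $\dim V\leq\dim M$, then $M\cong V$.
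\end{lem}

\begin{proof}
Put $\xi=(v,v')\in M\oplus V$, and let $N$ be the span of $\xi$ and of all vectors $f_{i_1,t_1}\cdots f_{i_p,t_p}\xi$. By \ref{basic}\,(a) and (U6), $N$ is a submodule. By \ref{basic}\,(b), the vectors of $N$ having the weight of $\xi$ are the multiples of $\xi$. Thus $(v,0)\notin N$, and $N\cap M=0$ because $M$ is simple. So the projection $N\to V$ is injective. The projection $N\to M$ is non-zero, hence surjective. As $\dim V\leq\dim M$, both are isomorphisms.
\end{proof}

\para\label{characters}
The \emph{$q$-character} of a module with a basis of $\ell$-weight vectors is the formal sum of their $\ell$-weights. We write $\ell$-weights as monomials in the symbols
\[
Y_{i,a}=q\,\frac{1-q^{-1}az}{1-qaz},\qquad Z_{i,\eta}=\frac{1-\eta z}{z},\qquad \tau_{i,\kappa}=\kappa ,
\]
each of which stands for the tuple with the displayed $i$-th entry and all other entries $1$.

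Let $S_i(z)=\sum_{p=0}^{b_i}\beta_{i,-b_i+p}z^p$ have degree $b_i$ and non-zero constant term, and put $s_i(z)=z^{-b_i}S_i(z)$. The one-dimensional $U_{q,[\bb]}$-module $L_{\Bb}$ is defined by letting $e_i(z)$ and $f_i(z)$ act by $0$, and $\psi_i^\pm(z)$ by $s_i(z)$. A simple module has \emph{Drinfeld polynomials} $(S_i,P_i)_i$, where $P_i(0)=1$, if it contains a non-zero singular vector of $\ell$-weight
\[
\Big(s_i(z)\,q^{\deg P_i}\frac{P_i(q^{-1}z)}{P_i(qz)}\Big)_i .
\]
For $U_q$-modules we take $S_i=1$ and mention only the $P_i$.

\para\label{coproduct}
Grade $U_{q,[\bb]}$ by $\deg e_{i,t}=1$, $\deg f_{i,t}=-1$ and $\deg\psi^\pm_{i,t}=0$, and write $U^p$ for the part of degree $p$, for any shift. Tensor products are formed with the coproducts $\Delta_{\bb,\bc}:U_{q,[\bb+\bc]}\to U_{q,[\bb]}\otimes U_{q,[\bc]}$ of \cite[Theorem 10.20]{FT19}. We use only the following triangularity, understood coefficientwise:
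\begin{align}\label{tri}
\begin{split}
\Delta_{\bb,\bc}(\psi_i^\pm(z))&\in\psi_i^\pm(z)\otimes\psi_i^\pm(z)+\textstyle\sum_{p>0}U^p\otimes U^{-p},\\
\Delta_{\bb,\bc}(e_i(z))&\in1\otimes e_i(z)+\textstyle\sum_{p>0}U^p\otimes U^{1-p},\\
\Delta_{\bb,\bc}(f_i(z))&\in f_i(z)\otimes1+\textstyle\sum_{p>0}U^{p-1}\otimes U^{-p}.
\end{split}
\end{align}
Without shifts, this is the standard property of the Drinfeld--Jimbo coproduct \cite{CP91,Dam98}. It carries over through the shift homomorphisms, which are injective, preserve degrees, multiply the currents by Laurent polynomials, and intertwine the coproducts \cite[Theorems 10.19 and 10.20]{FT19}. See also \cite[\S12]{Zha24}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorics}

\para
Let $\Bla=(\la^{(1)},\dots,\la^{(r)})$ be a tuple of partitions of total size $n$, each with at most $m$ parts. Its \emph{nodes} are the triples $(a,b,k)$ with $1\leq b\leq\la^{(k)}_a$. Here $a$ is the row, $b$ the column and $k$ the component; rows and diagonals are always taken inside one component. Let $\SStd_m(\Bla)$ be the set of maps $T$ from the nodes to $\{1,\dots,m\}$ which increase weakly along rows and strictly down columns. We call these maps \emph{tableaux}, and put $[T]_i=T^{-1}(i)$. The entries of a tableau increase strictly along each diagonal.

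We order tableaux entrywise. The entrywise maximum $T\vee T'$ and minimum $T\wedge T'$ of two tableaux are again tableaux. So there are a least tableau $T^{\Bla}$, given by $T^{\Bla}(a,b,k)=a$, and a greatest tableau $T_{\Bla}$.

We draw an \emph{arrow} $T\to T'$ of \emph{colour} $i$ at the node $x$ if $T$ and $T'$ are tableaux which differ only at $x$, with $T(x)=i$ and $T'(x)=i+1$. Let $[T]_{-\alpha_i}$ (resp.\ $[T]_{\alpha_i}$) be the set of nodes of the arrows of colour $i$ which leave (resp.\ enter) $T$.

\begin{lem}\label{Lem path}
If $T\leq T'$, there is a directed path from $T$ to $T'$.
\end{lem}

\begin{proof}
If $T\neq T'$, choose $x=(a,b,k)$ with $T(x)<T'(x)$ and $a+b$ maximal. Then $T$ and $T'$ agree to the right of $x$ and below $x$. Adding $1$ to $T(x)$ therefore gives a tableau, which is still $\leq T'$. Now repeat.
\end{proof}

\para
From now on we fix $\Bz=(\zeta_1,\dots,\zeta_r)\in(\CC^\times)^r$ satisfying the \emph{separation condition}
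\begin{equation}\label{sep}
q^{2p}\zeta_k\neq\zeta_{k'}\qquad(k\neq k',\ -n<p<n).
\end{equation}
The \emph{content} of $x=(a,b,k)$ is $c_x=q^{2(b-a)}\zeta_k$. Since $|b-a|\leq|\la^{(k)}|-1$, the values of $b-a$ at nodes of two different components differ by at most $n-2$. Hence $c_y/c_x\in\{1,q^2,q^{-2}\}$ is possible only if $x$ and $y$ lie in the same component. This is all that we use of \eqref{sep}.

\begin{lem}\label{Lem content}
Let $T\to T'$ be an arrow of colour $i$ at $x$, and let $y\neq x$.
\begin{enumerate}
\item If $T(y)\in\{i,i+1\}$, then $c_y\neq c_x$.
\item If $T(y)=i$, then $c_y\neq q^2c_x$. If $T(y)=i+1$, then $c_y\neq q^{-2}c_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). In one of $T$ and $T'$ the nodes $x$ and $y$ have equal entries, so they lie on different diagonals.

(ii). Write $x=(a,b,k)$. If $c_y=q^2c_x$, then $y=(a-1+p,b+p,k)$ for some $p\in\ZZ$. We get $T(y)<T(x)=i$ for $p\leq0$, and $T(y)\geq T'(x)=i+1$ for $p>0$. If $c_y=q^{-2}c_x$, then $y=(a+1+p,b+p,k)$. We get $T(y)>T'(x)=i+1$ for $p\geq0$, and $T(y)\leq T(x)=i$ for $p<0$.
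\end{proof}

\para\label{theta}
Put $\theta(v)=(q-q^{-1}v)/(1-v)$. Its only pole is $1$, its only zero is $q^2$, and
\begin{equation}\label{theta id}
\theta(q^2v)\,\theta(1/v)=1,\qquad \prod_{p=0}^{l-1}\theta(q^{-2p}v)=q^l\,\frac{1-q^{-2l}v}{1-v}.
\end{equation}
For an arrow $T\to T'$ of colour $i$ at $x$, we set
\[
B^x_{T'}=\prod_{y\in[T']_i}\theta(c_y/c_x),\qquad C^x_T=\prod_{y\in[T]_{i+1}}\theta(c_x/c_y).
\]
By Lemma \ref{Lem content}, every factor is finite and non-zero. For a tableau $T$ and $1\leq i\leq m-1$, we set
\begin{equation}\label{Psi}
\Psi_{i,T}(z)=\prod_{x\in[T]_i}\theta(q^ic_xz)\prod_{y\in[T]_{i+1}}\theta\Big(\frac1{q^ic_yz}\Big).
\end{equation}
This function is regular at $0$ and $\infty$, and $\Psi_{i,T}(0)\Psi_{i,T}(\infty)=1$. By \eqref{theta id}, the tuple $(\Psi_{i,T})_i$ is the monomial
\[
Y^T=\prod_{i=1}^{m-1}\Big(\prod_{x\in[T]_i}Y_{i,q^{i-1}c_x}\prod_{y\in[T]_{i+1}}Y^{-1}_{i,q^{i+1}c_y}\Big).
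\]

\begin{lem}\label{Lem distinct}
If $Y^T=Y^{T'}$, then $T=T'$.
\end{lem}

\begin{proof}
Fix $s\geq1$, and put $p_i(T)=\sum_{x\in[T]_i}c_x^s$. The coefficient of $z^s$ in $\log(\Psi_{i,T}(z)/\Psi_{i,T}(0))$ is
\[
s^{-1}q^{is}(1-q^{-2s})\big(p_i(T)-q^{2s}p_{i+1}(T)\big).
\]
So the differences $d_i=p_i(T)-p_i(T')$ satisfy $d_i=q^{2s}d_{i+1}$. They also satisfy $d_1+\dots+d_m=0$. As $q$ is not a root of unity, they all vanish. This holds for every $s$, so $[T]_i$ and $[T']_i$ have the same contents. Thus every diagonal carries the same set of entries in $T$ and in $T'$, and these entries stand in increasing order.
\end{proof}

\para
For $y\in[T]_{\alpha_i}$, let $l(y)$ be the number of entries $i+1$ in the row of $y$. Let $[T]_i^\ddagger$ be obtained from $[T]_i$ by removing each node that lies directly above an entry $i+1$ whose row does not meet $[T]_{\alpha_i}$. Put
\[
P_{i,T}(z)=\prod_{x\in[T]_i^\ddagger}(1-q^{i-1}c_xz),\qquad
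R_{i,T}(z)=\prod_{y\in[T]_{\alpha_i}}q^{-l(y)}\,\frac{1-q^{i+2l(y)}c_yz}{1-q^ic_yz}.
\]
For the least tableau we have $R_{i,T^{\Bla}}=1$, and $P_{i,T^{\Bla}}$ is the polynomial
\begin{equation}\label{P}
P_i(z)=\prod_{k=1}^r\ \prod_{\la^{(k)}_{i+1}<b\leq\la^{(k)}_i}(1-q^{2b-i-1}\zeta_kz).
\end{equation}

\begin{lem}\label{Lem factor}
Let $T$ be a tableau and $1\leq i\leq m-1$.
\begin{enumerate}
\item Every pole of $\Psi_{i,T}$ is of the form $(q^ic_x)^{-1}$ with $x\in[T]_{-\alpha_i}\cup[T]_{\alpha_i}$.
\item We have $\Psi_{i,T}(z)=R_{i,T}(z)\,q^{\deg P_{i,T}}P_{i,T}(q^{-1}z)/P_{i,T}(qz)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an entry $i$ and an entry $i+1$ \emph{paired} if the first lies directly above the second, and call the other entries $i$ and $i+1$ \emph{free}. The two factors of \eqref{Psi} belonging to a pair cancel, by the first identity in \eqref{theta id}.

In a given row, every $i$ to the left of a paired $i$ is paired, and every $i+1$ to the right of a paired $i+1$ is paired. So the free entries $i$ of the row, if any, form a string ending at the last $i$, and the node of this last $i$ lies in $[T]_{-\alpha_i}$. Likewise the free entries $i+1$, if any, form a string beginning at the first $i+1$, whose node lies in $[T]_{\alpha_i}$.

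(i). Cancel all pairs. By the second identity in \eqref{theta id}, the product over each remaining string has a single pole, located at the node just named.

(ii). In a row not meeting $[T]_{\alpha_i}$, all entries $i+1$ are paired. Cancel only these pairs. The remaining entries $i$ fill $[T]_i^\ddagger$ and give the factor involving $P_{i,T}$. The remaining entries $i+1$ form strings of length $l(y)$ beginning at the nodes $y\in[T]_{\alpha_i}$. They give $R_{i,T}$, by \eqref{theta id} with $v=1/(q^ic_yz)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Evaluation representations and their tensor products}

\para\label{evaluation}
Let $V(\la)^{\ev_\zeta}$ be the pullback of the simple $U_q(\mathfrak{gl}_m)$-module of highest weight $\la$ along Jimbo's evaluation homomorphism \cite{Jim86}, normalized as in \cite[5.1]{KW26}. Its dimension is $\sharp\SStd_m(\la)$. By \cite{CP94,FM02}, its highest weight vector is a singular $\ell$-weight vector, and its Drinfeld polynomials are $\prod_{\la_{i+1}<b\leq\la_i}(1-q^{2b-i-1}\zeta z)$. Put
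\[
V=V(\la^{(1)})^{\ev_{\zeta_1}}\otimes\dots\otimes V(\la^{(r)})^{\ev_{\zeta_r}}.
\]
Then $\dim V=\sharp\SStd_m(\Bla)$. Elements of positive degree kill the highest weight vector of each factor. So by \eqref{tri}, the tensor product $v'$ of these vectors is singular and has $\ell$-weight $\big(q^{\deg P_i}P_i(q^{-1}z)/P_i(qz)\big)_i$, with $P_i$ as in \eqref{P}. By Lemma \ref{Lem factor}\,(ii), this $\ell$-weight is $Y^{T^{\Bla}}$.

\para
Let $\DD$ be the vector space with basis $\{v_T\mid T\in\SStd_m(\Bla)\}$. We define operators on it by
\begin{align}\label{action}
\begin{split}
e_i(z)\,v_{T}&=\sum_{T'\to T}B^x_{T}\,\delta(q^ic_xz)\,v_{T'},\\
f_i(z)\,v_T&=\sum_{T\to T'}C^x_T\,\delta(q^ic_xz)\,v_{T'},\\
\psi_i^\pm(z)\,v_T&=\Psi_{i,T}(z)\,v_T .
\end{split}
\end{align}
The sums run over arrows of colour $i$, the node of the arrow is $x$, and $\Psi_{i,T}$ is expanded at $0$ for $\psi_i^+$ and at $\infty$ for $\psi_i^-$. These are the operators of \cite[Proposition 5.4]{KW26}, written in product form.

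\begin{prop}\label{Prop weak}
The operators \eqref{action} make $\DD$ a $\wU_{q,[\bz]}$-module.
\end{prop}

The proof, which uses only \S2, is given in \S\ref{sec proof}.

\begin{thm}\label{Thm D}
Under the separation condition \eqref{sep}, the following statements hold.
\begin{enumerate}
\item The $\ell$-weights of $\DD$ are multiplicity-free, and its $q$-character is $\sum_TY^T$.
\item Up to scalars, $v_{T^{\Bla}}$ is the only singular vector and $v_{T_{\Bla}}$ is the only $f$-singular vector.
\item The module $\DD$ is simple, and its Drinfeld polynomials are given by \eqref{P}.
\item The operators \eqref{action} satisfy all defining relations of $U_q$, and $\DD\cong V$ as $U_q$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
We regard $\DD$ as a $\wU_{q,[\bz]}$-module. Statement (i) is Lemma \ref{Lem distinct}. It implies that every subspace stable under the $\psi^\pm_{i,t}$ is spanned by some of the $v_T$.

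(ii). By \ref{basic}\,(a), it suffices to test the basis vectors. All coefficients $B$ and $C$ are non-zero. So $v_T$ is singular if and only if no arrow enters $T$, and $f$-singular if and only if no arrow leaves $T$. Now apply Lemma \ref{Lem path}.

(iii). A non-zero submodule is spanned by basis vectors. Applying $e_{i,0}$ and $f_{i,0}$, we see that with $v_T$ it contains $v_{T'}$ for every $T'$ joined to $T$ by an arrow. By Lemma \ref{Lem path}, it contains all basis vectors. The Drinfeld polynomials are given by Lemma \ref{Lem factor}\,(ii).

(iv). By (iii) and \ref{evaluation}, Lemma \ref{Lem compare} applies to $v_{T^{\Bla}}\in\DD$ and $v'\in V$. It gives a linear isomorphism $\DD\to V$ which commutes with all the generators. Hence every relation which holds on $V$ holds on $\DD$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensor products with one-dimensional modules of $U_{q,[\bb]}$}

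Let $L_{\Bb}$, $S_i(z)$ and $s_i(z)$ be as in \ref{characters}. As vector spaces, we identify the $U_{q,[\bb]}$-modules $L_{\Bb}\otimes\DD$ and $\DD\otimes L_{\Bb}$ with $\DD$.

\begin{lem}\label{Lem twist}
In terms of the operators \eqref{action}, the currents $e_i(z)$, $f_i(z)$, $\psi_i^\pm(z)$ of $U_{q,[\bb]}$ act by
\[
\begin{array}{llll}
e_i(z),&s_i(z)f_i(z),&s_i(z)\psi_i^\pm(z)&\quad\text{on }L_{\Bb}\otimes\DD,\\[2pt]
s_i(z)e_i(z),&f_i(z),&s_i(z)\psi_i^\pm(z)&\quad\text{on }\DD\otimes L_{\Bb}.
\end{array}
\]
\end{lem}

\begin{proof}
Elements of non-zero degree kill $L_{\Bb}$. So on $L_{\Bb}\otimes\DD$, the formulas for $e_i(z)$ and $\psi_i^\pm(z)$ follow from \eqref{tri}. Let $f_i'(w)$ be the action of the remaining current, and let $D$ be a coefficient of $f'_i(w)-s_i(w)f_i(w)$. Since $\delta(w/z)s_i(z)=\delta(w/z)s_i(w)$, the relations (U6) of the two algebras show that $D$ commutes with every $e_{j,t}$.

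Suppose that $D\neq0$, and take $T$ minimal with $Dv_T\neq0$. Then $e_{j,t}Dv_T=De_{j,t}v_T=0$, so $Dv_T$ is a multiple of $v_{T^{\Bla}}$ by Theorem \ref{Thm D}\,(ii). But $D$ lowers weights by $\alpha_i$, and by Lemma \ref{Lem path} the weight of $v_T$ is that of $v_{T^{\Bla}}$ lowered by a sum of simple roots. This contradicts \ref{basic}\,(b).

For $\DD\otimes L_{\Bb}$, exchange $e$ and $f$, take $T$ maximal, and use $v_{T_{\Bla}}$.
\end{proof}

\para\label{fibres}
Call an arrow of colour $i$ at $x$ \emph{blocked} if $S_i(q^{-i}c_x^{-1})=0$. We have $s_i(z)\delta(uz)=s_i(u^{-1})\delta(uz)$. So Lemma \ref{Lem twist} shows that the matrix entries of the currents along arrows are non-zero, with the following exceptions: along a blocked arrow, the entry of $f_i(z)$ vanishes in $L_{\Bb}\otimes\DD$, and the entry of $e_i(z)$ vanishes in $\DD\otimes L_{\Bb}$. Put
\[
W(T)=\{(i,x)\mid 1\leq i<T(x),\ S_i(q^{-i}c_x^{-1})=0\}.
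\]
The set $W(T)$ grows along a blocked arrow and is unchanged along any other arrow. Moreover
\begin{equation}\label{lattice}
W(T\vee T')=W(T)\cup W(T'),\qquad W(T\wedge T')=W(T)\cap W(T').
\end{equation}
Hence the fibre of $W$ through $T$ has a least element $\ul T$ and a greatest element $\ol T$, and it equals the interval $\{T'\mid \ul T\leq T'\leq\ol T\}$. We set
\[
T_{\Bla}^{\Bb}=\ol{T^{\Bla}},\qquad T^{\Bla}_{\Bb}=\ul{T_{\Bla}} .
\]

As in \cite{KW26}, let $\Sing_m^{\Bb}(\Bla)$ be the set of $T$ such that $\prod_{x\in[T]_{\alpha_i}}(1-q^ic_xz)$ divides $S_i(z)$ for every $i$. Define $\fSing_m^{\Bb}(\Bla)$ in the same way, using $[T]_{-\alpha_i}$. The linear factors of each product are distinct, by Lemma \ref{Lem content}\,(i). Together with Lemma \ref{Lem path}, this gives
\begin{align}\label{Sing}
\begin{split}
T\in\Sing_m^{\Bb}(\Bla)&\iff\text{all arrows entering $T$ are blocked}\iff T=\ul T,\\
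T\in\fSing_m^{\Bb}(\Bla)&\iff\text{all arrows leaving $T$ are blocked}\iff T=\ol T.
\end{split}
\end{align}
Finally, write $S_i(z)=\kappa_i\prod_{p=1}^{b_i}(1-\eta_{i,p}z)$, and put
\[
X^T=Y^T\prod_{i=1}^{m-1}\Big(\tau_{i,\kappa_i}\prod_{p=1}^{b_i}Z_{i,\eta_{i,p}}\Big).
\]

\begin{prop}\label{Prop W}
Let $M$ be $L_{\Bb}\otimes\DD$ or $\DD\otimes L_{\Bb}$.
\begin{enumerate}
\item The vector $v_T$ has $\ell$-weight $X^T$, and these $\ell$-weights are distinct. In particular, every submodule of $M$ is spanned by basis vectors.
\item The submodule generated by $v_T$ is spanned by the $v_{T'}$ with $W(T')\subseteq W(T)$ in the first case, and by those with $W(T')\supseteq W(T)$ in the second.
\item The composition factors of $M$ correspond bijectively to the fibres of $W$. The factor for the fibre through $T$ has highest and lowest $\ell$-weight vectors given by the images of $v_{\ul T}$ and $v_{\ol T}$. Its Drinfeld polynomials are $(S_iR_{i,\ul T},\,P_{i,\ul T})_i$, and its $q$-character is $\sum_{\ul T\leq T'\leq\ol T}X^{T'}$.
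\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) follows from Lemmas \ref{Lem twist} and \ref{Lem distinct}.

(ii). Let $M=L_{\Bb}\otimes\DD$. By (i) and \ref{fibres}, the submodule is spanned by the $v_{T'}$ such that $T'$ can be reached from $T$ by moving backwards along any arrows and forwards along unblocked arrows. Such moves never enlarge $W$. Conversely, let $W(T')\subseteq W(T)$. Then $W(T\vee T')=W(T)$, so a directed path from $T$ to $T\vee T'$ has no blocked arrow. From $T\vee T'$ we move backwards to $T'$. Both paths exist by Lemma \ref{Lem path}. In the second case, move backwards from $T$ to $T\wedge T'$ and then forwards to $T'$.

(iii). List the values of $W$ in an order refining inclusion in the first case, and reverse inclusion in the second. By (ii), this gives a filtration of $M$ by submodules in which each successive quotient has a fibre as basis and is generated by any one of its basis vectors. These quotients are simple by (i). The image of $v_{\ul T}$ is singular and that of $v_{\ol T}$ is $f$-singular, since $\ul T$ and $\ol T$ are the ends of the fibre. By \eqref{Sing}, $S_iR_{i,\ul T}$ is a polynomial of degree $b_i$ with non-zero constant term. Now apply Lemma \ref{Lem factor}\,(ii).
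\end{proof}

Let $\Delta_{\Bz}(\Bla;\leq T)$ be the span of the $v_{T'}$ with $T'\leq T$, and define $\Delta_{\Bz}(\Bla;\geq T)$ likewise.

\begin{thm}\label{Thm LD}
Under the separation condition \eqref{sep}, the module $L_{\Bb}\otimes\DD$ has multiplicity-free $\ell$-weights and satisfies the following.
\begin{enumerate}
\item Its singular vectors are the multiples of $v_{T^{\Bla}}$. Its $f$-singular vectors are the linear combinations of the $v_T$ with $T\in\fSing_m^{\Bb}(\Bla)$.
\item For $T\in\fSing_m^{\Bb}(\Bla)$, the subspace $L_{\Bb}\otimes\Delta_{\Bz}(\Bla;\leq T)$ is a submodule.
\item The tableau $T_{\Bla}^{\Bb}$ is the least element of $\fSing_m^{\Bb}(\Bla)$, and hence its only minimal element.
\item The unique simple submodule is $L_{\Bb}\otimes\Delta_{\Bz}(\Bla;\leq T_{\Bla}^{\Bb})$. Its highest and lowest $\ell$-weight vectors are $v_{T^{\Bla}}$ and $v_{T_{\Bla}^{\Bb}}$. Its Drinfeld polynomials are $(S_i,P_i)_i$, with $P_i$ as in \eqref{P}, and its $q$-character is $\sum_{T\leq T_{\Bla}^{\Bb}}X^T$.
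\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{Prop W}\,(i) and \ref{basic}\,(a), the $\ell$-weights are multiplicity-free, and for (i) we need only test basis vectors. So (i) follows from \ref{fibres}. If $T=\ol T$, then \eqref{lattice} gives
\begin{equation}\label{below}
W(T')\subseteq W(T)\iff W(T\vee T')=W(T)\iff T'\leq T .
\end{equation}
Thus the subspace in (ii) is the submodule generated by $v_T$. Since $W(T_{\Bla}^{\Bb})=W(T^{\Bla})$ is contained in every $W(T)$, we also obtain (iii) from \eqref{below}. For the same reason, every non-zero submodule contains the submodule in (iv). Its basis is the fibre through $T^{\Bla}$, so Proposition \ref{Prop W}\,(iii) completes the proof.
\end{proof}

\begin{thm}\label{Thm DL}
Under the separation condition \eqref{sep}, the module $\DD\otimes L_{\Bb}$ has multiplicity-free $\ell$-weights and satisfies the following.
\begin{enumerate}
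\item Its $f$-singular vectors are the multiples of $v_{T_{\Bla}}$. Its singular vectors are the linear combinations of the $v_T$ with $T\in\Sing_m^{\Bb}(\Bla)$.
\item For $T\in\Sing_m^{\Bb}(\Bla)$, the subspace $\Delta_{\Bz}(\Bla;\geq T)\otimes L_{\Bb}$ is a submodule.
\item The tableau $T^{\Bla}_{\Bb}$ is the greatest element of $\Sing_m^{\Bb}(\Bla)$, and hence its only maximal element.
\item The unique simple submodule is $\Delta_{\Bz}(\Bla;\geq T^{\Bla}_{\Bb})\otimes L_{\Bb}$. Its highest and lowest $\ell$-weight vectors are $v_{T^{\Bla}_{\Bb}}$ and $v_{T_{\Bla}}$. Its Drinfeld polynomials are $(S_iR_{i,T^{\Bla}_{\Bb}},\,P_{i,T^{\Bla}_{\Bb}})_i$, and its $q$-character is $\sum_{T\geq T^{\Bla}_{\Bb}}X^T$.
\end{enumerate}
\end{thm}

\begin{proof}
If $T=\ul T$, then $W(T')\supseteq W(T)$ is equivalent to $W(T\wedge T')=W(T)$, and so to $T'\geq T$. Also, $W(T^{\Bla}_{\Bb})=W(T_{\Bla})$ contains every $W(T)$. With these two facts, the proof of Theorem \ref{Thm LD} applies word for word.
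\end{proof}

\begin{cor}
The following conditions are equivalent: $L_{\Bb}\otimes\DD$ is simple; $\DD\otimes L_{\Bb}$ is simple; $\fSing_m^{\Bb}(\Bla)=\{T_{\Bla}\}$; $\Sing_m^{\Bb}(\Bla)=\{T^{\Bla}\}$.
\end{cor}

\begin{proof}
Each condition says that $W$ has only one fibre.
\end{proof}

\exm
Take $m=3$, $r=1$, $\la=(2,1)$, $S_1(z)=1-q\zeta z$ and $S_2(z)=1$, as in \cite[Example 6.7]{KW26}. The blocked arrows are those of colour $1$ at the corner node. There are two fibres: the six tableaux with corner entry $1$, and the two with corner entry $2$. The first spans the simple submodule of $L_{\Bb}\otimes\Delta_\zeta(\la)$, and the second spans that of $\Delta_\zeta(\la)\otimes L_{\Bb}$.

\rmk
By Proposition \ref{Prop W}, the submodules of $L_{\Bb}\otimes\DD$ are exactly the sums of the submodules in Theorem \ref{Thm LD}\,(ii). The introduction of \cite{KW26} says that a single summand always suffices, although this is not part of the theorems proved there. Sums are in fact needed. Let $m=2$, $\Bla=((1),(1))$ and $S_1(z)=(1-q\zeta_1z)(1-q\zeta_2z)$. Then all arrows are blocked, and the three tableaux other than $T_{\Bla}$ span a submodule, although they have no greatest element. The same comment applies to $\DD\otimes L_{\Bb}$.

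%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A proof of Proposition \ref{Prop weak}}\label{sec proof}

The operators $\psi^\pm_{i,t}$ are diagonal and the $\psi^\pm_{i,0}$ are invertible, so (U1) holds.

\para
We prove (U4) and (U5). Let $T\to T'$ be an arrow of colour $j$ at $x$, and put $u=q^jc_x$. Only the factors indexed by $x$ differ in $\Psi_{i,T}$ and $\Psi_{i,T'}$. So $\Psi_{i,T}/\Psi_{i,T'}$ equals $\theta(uz)/\theta(1/(uz))$ for $i=j$, equals $\theta(quz)^{-1}$ for $i=j+1$, equals $\theta(q/(uz))$ for $i=j-1$, and is $1$ otherwise. In every case
\[
(1-q^{a_{ij}}uz)\,\Psi_{i,T}(z)=(q^{a_{ij}}-uz)\,\Psi_{i,T'}(z).
\]
Since $w\,\delta(uw)=u^{-1}\delta(uw)$, this is what (U4) and (U5) require of the matrix entries along the arrow. All other entries vanish on both sides.

\para
We prove (U6) off the diagonal. Let $T'\neq T$. The vector $v_{T'}$ can occur in $e_i(z)f_j(w)v_T$ or in $f_j(w)e_i(z)v_T$ only if $T'$ arises from $T$ by lowering an entry $i+1$ at a node $x$ and raising an entry $j$ at a node $y\neq x$. The intermediate fillings for the two orders are $T^+=T\vee T'$ and $T^-=T\wedge T'$, and \emph{both are tableaux}. Hence the two coefficients of $v_{T'}$ are $\delta(q^ic_xz)\delta(q^jc_yw)$ times
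\[
C^y_T\,B^x_{T^+}\qquad\text{and}\qquad B^x_T\,C^y_{T^-}.
\]
Compare $[T^+]_i$ with $[T]_i$, and $[T^-]_{j+1}$ with $[T]_{j+1}$. If $i=j+1$, the first set gains $y$ and the second gains $x$. If $i=j$, the first loses $y$ and the second loses $x$. Otherwise neither changes. The factor of $B^x$ indexed by $y$ and the factor of $C^y$ indexed by $x$ are both $\theta(c_y/c_x)$. Therefore $B^x_{T^+}/B^x_T=C^y_{T^-}/C^y_T$, and the two coefficients agree.

\para
We prove (U6) on the diagonal. Diagonal entries come from going along one arrow and back, so they vanish for $i\neq j$. For an arrow $\gamma:T\to T'$ of colour $i$ at $x$, put $u_\gamma=q^ic_x$ and $\rho_\gamma=B^x_{T'}C^x_T$. Since $\delta(uz)\delta(uw)=\delta(w/z)\delta(uz)$, the coefficient of $v_T$ in $[e_i(z),f_i(w)]v_T$ is
\begin{equation}\label{diag}
\delta(w/z)\Big(\sum_{\gamma\text{ leaves }T}\rho_\gamma\,\delta(u_\gamma z)-\sum_{\gamma\text{ enters }T}\rho_\gamma\,\delta(u_\gamma z)\Big),
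\end{equation}
where the sums run over arrows of colour $i$.

For such an arrow $\gamma:T\to T'$, let $G(z)$ be the product of the factors of \eqref{Psi} indexed by nodes other than $x$. By Lemma \ref{Lem content}\,(i), $G$ is regular at $u_\gamma^{-1}$, and its value there is $\rho_\gamma$. We have
\[
\Psi_{i,T}(z)=G(z)\Big(q^{-1}+\frac{q-q^{-1}}{1-u_\gamma z}\Big),\qquad
\Psi_{i,T'}(z)=G(z)\Big(q-\frac{q-q^{-1}}{1-u_\gamma z}\Big).
\]
This gives the principal part at $u_\gamma^{-1}$ for both ends of the arrow. The arrows of colour $i$ at a fixed tableau $T$ give distinct points $u_\gamma^{-1}$, again by Lemma \ref{Lem content}\,(i), and $\Psi_{i,T}$ has no other poles by Lemma \ref{Lem factor}\,(i). As $\Psi_{i,T}$ is regular at $\infty$, we obtain
\[
\frac{\Psi_{i,T}(z)}{q-q^{-1}}=\text{constant}+\sum_{\gamma\text{ leaves }T}\frac{\rho_\gamma}{1-u_\gamma z}-\sum_{\gamma\text{ enters }T}\frac{\rho_\gamma}{1-u_\gamma z}.
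\]
The expansion of $1/(1-uz)$ at $0$ minus its expansion at $\infty$ is $\delta(uz)$. So \eqref{diag} is the eigenvalue on $v_T$ of the right-hand side of (U6). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
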